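# Quantum Friction in a Fermi Sea: Slowing Down and Absence of Moving Mass Shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle of finite mass coupled by a pair potential to the three-dimensional ideal Fermi gas, at zero temperature and in infinite volume. For a small, fixed coupling constant $\lambda$, we prove that every state with energy below an explicit threshold slows down: the long-time mean of the particle's kinetic energy is at most $C(|\lambda|\log|\lambda|^{-1})^{1/4}$. Between this bound and the threshold, the fiber Hamiltonians have no eigenvalues. For repulsive potentials, at every coupling, mass and energy, we prove that a mass shell with eigenvectors Lipschitz in the total momentum has zero group velocity.

## I. Introduction

We consider one impurity particle moving through an ideal Fermi gas in its ground state. The total momentum is conserved. The gas has particle–hole pairs of finite momentum and arbitrarily small energy, so the kinematic condition for Cerenkov emission holds at every non-zero velocity. The impurity should therefore radiate until it stops, and the moving "Fermi polaron" should not be a stable particle.

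We prove two forms of this statement. The first holds at weak coupling, for all states below an energy threshold and in the limit of infinite time. It shows that the impurity loses almost all of its kinetic energy, and it excludes embedded eigenvalues without any assumption on the eigenvectors. The second is non-perturbative: for a repulsive potential of any strength, no regular mass shell describes a moving impurity.

In the physics literature, the golden rule gives a damping rate proportional to the fourth power of the momentum [2, 15], and the slowing down is described by a Boltzmann equation [11]. For a recent experiment see [8]. In one dimension the impurity can keep a non-zero velocity [12]. Rigorous results concern the stability and low-lying spectrum for point interactions [7, 13], and the effective dynamics on bounded time scales at high density [9, 10]. We know of no earlier theorem on the infinite-time behavior of this zero-temperature model in three dimensions, or on its embedded eigenvalues.

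The closest mathematical work is that of De Roeck, Fröhlich and Pizzo [3]. They exclude differentiable supersonic mass shells, away from the boundary of the spectrum, for a particle weakly and linearly coupled to an infrared-regular Bose field. Our proofs use two of their techniques: virial identities localized in momentum, including a transverse one, and the control of recoil through regularity of the fiber eigenvectors. Golden-rule test states and commutators appear in [1, 3, 5]. Combining the absence of radiation with a dilation identity is the method of Gravejat [6] for the Gross–Pitaevskii equation. In our model the coupling is quadratic and does not vanish on the Fermi sphere, and the number of excitations is not controlled by the energy.

Some questions remain open. The weak-coupling theorems do not show that the impurity stops completely, and they do not reach above the threshold. The non-perturbative theorem assumes regularity and does not exclude flat mass shells.

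## II. Description of the model and result

### II.1 Hilbert space

We set $\hbar$, the fermion mass and the Fermi momentum equal to one. Let $\varepsilon(k)=(k^2-1)/2$, let $\sigma(k)$ be its sign, and let $\mathbb S=\{|k|=1\}$.

Let $\mathcal F$ be the antisymmetric Fock space over $L^2(\mathbb R^3,dk)$, with vacuum $\Omega$ and operators $c_k,c_k^*$. Excitations with $|k|>1$ are particles, and those with $|k|<1$ are holes. The fermion field is
$$a_k=c_k\quad(|k|>1),\qquad a_k=c_k^*\quad(|k|<1),$$
and $a(f)=\int\bar f(k)a_k\,dk$ has norm $\|f\|$. The state space is $L^2(\mathbb R^3)\otimes\mathcal F$.

For a function $g$ and a one-particle operator $T$, put
$$N(g)=\int\sigma(k)g(k)\,c_k^*c_k\,dk,\qquad d\Gamma(T)=\iint T(k',k)\,a^*_{k'}a_k\,dk\,dk'.$$
The energy, momentum and excess fermion number of the gas are $H_f=N(\varepsilon)\ge0$, $P_f=N(k)$ and $Q=N(1)$.

### II.2 Hamiltonians and fiber decomposition

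Let $y=i\nabla_k$ be the fermion position, and let $x,p$ be the position and momentum of the impurity. For a real Schwartz function $V$, a mass $M>0$ and $\lambda\in\mathbb R$, the Hamiltonian is
$$H=\frac{p^2}{2M}+H_f+\lambda\,d\Gamma\big(V(y-x)\big).$$
Conjugation by $e^{ix\cdot P_f}$ turns it into the direct integral, over the total momentum $P$, of the operators
$$H_P=K_P+\lambda W,\qquad K_P=\frac{p^2}{2M}+H_f,\qquad p=P-P_f,\qquad W=d\Gamma(V(y))$$
on $\mathcal F$.

We use the Birman–Solomyak bound [14, Theorem 4.5]. If $G$ is a Schwartz function and $g$ is supported in a fixed ball, then the trace norm of $G(y)g(k)$ is at most $C\|g\|_2$. Since $\|d\Gamma(T)\|\le\|T\|_1$, this gives
$$\|d\Gamma(Gg)\|\le C\|g\|_2.\tag{II.1}$$
Thus $V$ differs from $1_{|k|>r}V1_{|k|>r}$ by a trace-class operator. For $r>1$, the second quantization of the latter is bounded by $\|V\|_\infty H_f/\varepsilon(r)$. Hence, for every $\kappa>0$,
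$$\|W\psi\|\le\kappa\|H_f\psi\|+C_\kappa\|\psi\|.\tag{II.2}$$
So $H_P$ is self-adjoint on $\mathcal D=\mathrm{Dom}(K_P)$, which does not depend on $P$, and is bounded below uniformly in $P$.

### II.3 Result

Put $E_*=\frac12\min(1,M)$ and $L=\log(1/|\lambda|)$. Below the free energy $E_*$, every particle and hole is faster than the impurity.

**Theorem II.1 (Friction).** *Let $\int V\ne0$ and $0<E_+<E_*$. There are $\lambda_0,C>0$ such that, for $0<|\lambda|<\lambda_0$, every $P$, and every normalized $\psi\in\mathrm{Ran}\,1(H_P\le E_+)$,*
$$\limsup_{T\to\infty}\frac1T\int_0^T\|p\,e^{-itH_P}\psi\|^2dt\le C(|\lambda|L)^{1/4}.$$

**Theorem II.2 (Absence of eigenvalues).** *Under the same assumptions, no $H_P$ has an eigenvalue in $\big(C(|\lambda|L)^{1/4},E_+\big]$.*

**Theorem II.3 (Arbitrary coupling).** *Let $V\not\equiv0$ satisfy $y\cdot\nabla V(y)\le0$, and let $\lambda,M>0$ be arbitrary. Let $\mathcal S\subset\mathbb R^3$ be measurable, and let $P\mapsto\psi_P$ be a Lipschitz map from $\mathcal S$ to $\mathcal F$ with*
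$$\|\psi_P\|=1,\qquad Q\psi_P=0,\qquad H_P\psi_P=E(P)\psi_P.$$
*Then the velocity $\langle\psi_P,p\,\psi_P\rangle/M$ vanishes at every density point $P\in\mathcal S$. In particular, $E$ is constant if $\mathcal S$ is open and connected.*

**Remark.** Theorem II.1 passes to wave packets by integration over $P$. It also applies to a bare impurity with $P^2/2M<E_*$. Indeed, $\|(H_P-P^2/2M)\Omega\|\le C|\lambda|$, so for $E_+>P^2/2M$ the component $1(H_P>E_+)\Omega$ is $O(\lambda)$ in the graph norm. For equal masses, this covers every initial momentum inside the Fermi sphere.

### II.4 Notation

We write $K=K_P$, $\hat k=k/|k|$, and $\langle A\rangle=\langle\psi,A\psi\rangle$. The plane waves are $e_k(y)=(2\pi)^{-3/2}e^{ik\cdot y}$, and $\hat G(q)=(2\pi)^{-3}\int G(y)e^{-iq\cdot y}dy$.

On the sector with $n$ excitations, $K$ is multiplication by a function of $k_1,\dots,k_n$. A subscript $i$ means that a one-particle operator acts on $k_i$. The symbol $\sum_i$ includes the sum over sectors. A bar denotes $\limsup_{T\to\infty}T^{-1}\int_0^Tdt$.

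In the weak-coupling arguments, $c$ and $C$ depend only on $V,M,E_+$.

### II.5 Structure of the paper

Section III introduces the tools and describes the strategy. Section IV contains the estimates on particles and holes, and Section V the proofs of the three theorems. The appendix proves two preparatory lemmas.

## III. Strategy of the proof

### III.1 Main Hypothesis and key properties

By the *Main Hypothesis* we mean the existence of a family $\psi_P$ as in Theorem II.3. It is used only in Sections IV.3 and V.2. Fix a density point $P\in\mathcal S$ and put
$$\psi=\psi_P,\qquad E=E(P),\qquad v=\langle p\rangle/M,\qquad \xi=p/M-v.$$

**(P1)** *As $P_1,P_2\to P$ in $\mathcal S$,*
$$E(P_2)-E(P_1)=v\cdot(P_2-P_1)+o(|P_2-P_1|).$$

To see this, use
$$(E(P_2)-E(P_1))\langle\psi_{P_2},\psi_{P_1}\rangle=M^{-1}(P_2-P_1)\cdot\big\langle\psi_{P_2},\big(\tfrac12(P_1+P_2)-P_f\big)\psi_{P_1}\big\rangle.$$
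Taking $P_1=P$ shows that the eigenvalues are bounded near $P$. The eigenvectors are then bounded in $\mathcal D$, so the last matrix element tends to $Mv$.

**(P2)** *There are $\chi_l\in\mathcal D$, $l=1,2,3$, with $(H_P-E)\chi_l=-\xi_l\psi$.*

Choose $q_n\to0$ in $\mathcal S-P$ with $\hat q_n$ tending to the $l$-th unit vector. The quotients $(\psi_{P+q_n}-\psi)/|q_n|$ are bounded. By (P1), their images under $H_P-E$ converge weakly to $-\xi_l\psi$. Any weak limit point of the quotients serves as $\chi_l$.

### III.2 Technical tools

**(I) Kernels.** For a Schwartz function $G$ and $\phi,\psi\in\mathcal D$, the anticommutation relations give $\langle\phi,d\Gamma(Gg)\psi\rangle=\int g\,\beta_G^{\phi,\psi}dk$, where
$$\beta_G^{\phi,\psi}(k)=\begin{cases}\langle a(Ge_k)\phi,\;c_k\psi\rangle,&|k|>1,\\[2pt] \hat G(0)\langle\phi,\psi\rangle-\langle c_k\phi,\;a^*(Ge_k)\psi\rangle,&|k|<1.\end{cases}\tag{III.1}$$
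By (II.1) and duality, this function is in $L^2_{\rm loc}(\mathbb R^3)$. Since $\int\|a(Ge_k)\phi\|^2dk=\langle\phi,d\Gamma(|G|^2)\phi\rangle$, the Schwarz inequality also gives
$$\int_{|k|>2}|k|\,|\beta_G^{\phi,\psi}|\,dk<\infty.\tag{III.2}$$

**(II) Pull-through formulas.** For $|k|>1>|k'|$ we have $c_{k'}c_k=a_{k'}^*a_k$, and
$$c_{k'}c_kK_P=\big(K_{P+k'-k}+\varepsilon(k)-\varepsilon(k')\big)c_{k'}c_k,\tag{III.3}$$
$$[W,c_{k'}c_k]=a^*(Ve_{k'})c_k+a(Ve_k)c_{k'}-\hat V(k-k').\tag{III.4}$$
Applied to a vector in $\mathcal D$, these hold for almost every $(k,k')$ in the dual of $\mathcal D$. Note that
$$\iint|\varepsilon(k)\varepsilon(k')|\,\|c_{k'}c_k\psi\|^2dk\,dk'\le\|H_f\psi\|^2.$$

**(III) Conjugate operators.** Let $X$ be a real vector field in $C_c^\infty(\mathbb R^3\setminus\mathbb S)$, with flow $\Phi_s$. Put $\mathfrak a=\frac12(X\cdot y+y\cdot X)$. The unitary $u_s=e^{is\mathfrak a}$ is a weighted composition with $\Phi_{-s}$, and $u_s^*g(k)u_s=g(\Phi_sk)$. Define
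$$h_i=X(k_i)\cdot\nabla_{k_i}K=\sigma(k_i)\,X(k_i)\cdot(k_i-p/M),$$
$$T_X=i[V,\mathfrak a]=\big(i(yV)\cdot X+\tfrac12V\operatorname{div}X\big)+\text{h.c.}\tag{III.5}$$
The operator $T_X$ is trace class. Moreover $\langle\Omega,d\Gamma(T_X)\Omega\rangle=0$, because $\int_{|k|<1}\operatorname{div}X=0$.

**(IV) Localization.** Fix an even function $0\le\gamma\in C_c^\infty(-1,1)$ with integral one, and set
$$j=\int\gamma(t)\,u_{t/R}\,dt.$$
This is a self-adjoint contraction, equal to the identity off the support of $X$. Let $\tilde c_k\psi$ be the result of applying $j$ to the vector-valued function $k\mapsto c_k\psi$.

Let $B(k)$ be a Bochner square-integrable function with values in the bounded operators from $\mathcal D$ to $\mathcal F$, compactly supported off $\mathbb S$. Then, as $R\to\infty$,
$$\int\langle B(k)\psi,(c_k-\tilde c_k)\psi\rangle\,dk=o(1)\|(K+1)\psi\|^2\tag{III.6}$$
uniformly in $\psi$. Indeed, we may move $1-j$ onto $B$, and $u_s$ is strongly continuous on Bochner $L^2$ spaces. The same argument applies to $\iint\langle B(k,k')\psi,c_{k'}(c_k-\tilde c_k)\psi\rangle$.

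### III.3 Description of strategy

At weak coupling, a positive commutator shows that the energy of the excitations *near the impurity* is $O(\lambda^2L)$ on time average. A moving impurity in such a quiet neighborhood creates resonant pairs at a positive rate. The pair amplitude is bounded in time, so the impurity can move only rarely.

At arbitrary coupling we would like to use the dilation identity, whose terms have a common sign for repulsive $V$. Dilations displace the Fermi sphere, however, and so the identity acquires a boundary term. This term is the jump of $\operatorname{Re}\beta_V^{\psi,\psi}$ across $\mathbb S$. If $v\neq0$, the same jump is the amplitude for emitting a soft pair, and it must vanish on a mass shell. The dilation identity then holds without a boundary term and gives a contradiction.

## IV. Particle and hole estimates

### IV.1 Preparatory results on virial identities

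The next two lemmas are proved in the appendix.

**Lemma IV.1.** *For each $X$ and $R\ge2$ there is a symmetric, $H_f$-bounded operator $A_R$ such that, as $R\to\infty$, uniformly in $\psi\in\mathcal D$,*
$$2\operatorname{Re}\,i\langle H_P\psi,A_R\psi\rangle=\sum_i\langle j_i\psi,h_ij_i\psi\rangle+\lambda\langle d\Gamma(T_X)\rangle+o(1)\|(K+1)\psi\|^2.\tag{IV.1}$$
*In particular, every eigenvector of $H_P$ satisfies*
$$\big\langle N(X\cdot k)-M^{-1}p\cdot N(X)+\lambda\,d\Gamma(T_X)\big\rangle=0.\tag{IV.2}$$

Fix numbers $E_+<E_1<E_2<E_3<E_*$.

**Lemma IV.2.** *For $|\lambda|\le1$ and normalized $\psi\in\mathrm{Ran}\,1(H_P\le E_+)$,*
$$\|(K+1)\psi\|\le C,\qquad\|(K+1)1(K>E_1)\psi\|\le C|\lambda|.$$

### IV.2 Local energy at weak coupling

Let $0<\delta_0\le\lambda^2$. Choose a smooth radial cutoff $0\le\zeta\le1$ which equals one for $\delta_0\le|\varepsilon|\le E_2$, vanishes unless $\delta_0/2<|\varepsilon|<E_3$, and satisfies $|\varepsilon\nabla\zeta|\le C$. Take
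$$X=\varepsilon\zeta\hat k,\qquad \mathcal E_R(\psi)=\int_{\delta_0\le|\varepsilon|\le E_2}|\varepsilon(k)|\,\|\tilde c_k\psi\|^2dk.$$
Both $X$ and $\operatorname{div}X$ are bounded uniformly in $\delta_0$.

**Theorem IV.3.** *Let $|\lambda|$ be small, let $\psi$ be as in Lemma IV.2, and put $\psi_t=e^{-itH_P}\psi$. Then*
$$\limsup_{R\to\infty}\overline{\mathcal E_R(\psi_t)}\le C\lambda^2L.\tag{IV.3}$$
*If $\psi$ is an eigenvector, then $\langle H_f\rangle\le C\lambda^2L$.*

*Proof.* Here $h_i=|\varepsilon(k_i)|\zeta(k_i)(|k_i|-\hat k_i\cdot p/M)$. On the set $K\le E_2$ we have
$$k_i^2-p^2/M^2\ge1-E_2/E_*.$$
For a particle this follows from $|k_i|>1$ and $p^2\le2ME_2$. For a hole it follows from $k_i^2\ge1-2E_2+p^2/M$, by treating $M\ge1$ and $M<1$ separately. Hence
$$h_i\ge c\,|\varepsilon(k_i)|\zeta(k_i)-C|\varepsilon(k_i)|(1+|p|)\,1(K>E_2).$$

For large $R$, flowing one momentum for a time at most $1/R$ maps $\{K\le E_1\}$ into $\{K\le E_2\}$. It also changes the weight $|\varepsilon(k_i)|(1+|p|)$ by at most a constant factor. Lemma IV.2 therefore gives
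$$\sum_i\langle j_i\psi,h_ij_i\psi\rangle\ge c\,\mathcal E_R(\psi)-C\lambda^2.\tag{IV.4}$$

By (III.5), $\langle d\Gamma(T_X)\rangle$ is a finite sum of real parts of integrals
$$\int g\,(\beta_G^{\psi,\psi}-\beta_G^{\Omega,\Omega})\,dk,$$
with $g$ bounded and supported in $|\varepsilon|<E_3$. We split each integral into three regions.

- The region $|\varepsilon|<\lambda^2$ contributes $O(\lambda)$, by (II.1).
- The region $|\varepsilon|>E_2$ contributes $O(\lambda)$, by (III.1) and Lemma IV.2.
- In the remaining region, we replace $c_k$ in (III.1) by $\tilde c_k$, using (III.6). Since $\int_{\lambda^2\le|\varepsilon|\le E_2}|\varepsilon|^{-1}dk\le CL$, the contribution is at most $C(L\,\mathcal E_R)^{1/2}+o(1)$.

Apply these bounds and (IV.4) to $\psi_t$. The left side of (IV.1) is the derivative of the bounded function $\langle\psi_t,A_R\psi_t\rangle$, so its time average is zero. Thus
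$$c\,\overline{\mathcal E_R}\le C\lambda^2+C|\lambda|\big(L\,\overline{\mathcal E_R}\big)^{1/2}+o(1),$$
which proves (IV.3).

For an eigenvector, let $R\to\infty$ and then $\delta_0\to0$. Lemma IV.2 bounds the energy of the excitations with $|\varepsilon|>E_2$. ∎

### IV.3 Number estimates on a regular mass shell

We now assume the Main Hypothesis, absorb $\lambda$ into $V$, and suppose that $v\ne0$. Constants may depend on the mass shell. Put
$$n(k)=\sigma(k)\|c_k\psi\|^2,\qquad\beta=\operatorname{Re}\beta_V^{\psi,\psi}.$$
We call $\pm\hat v$ the *poles* of $\mathbb S$.

For smooth real vector fields $X$ with bounded derivatives, define
$$\mathcal W(X)=-\operatorname{Re}\sum_l\langle\chi_l,d\Gamma([V,X_l])\psi\rangle-\langle d\Gamma(T_X)\rangle.\tag{IV.5}$$
By (III.1), (III.2) and (III.5),
$$\mathcal W(X)=\int(X\cdot w-\beta\operatorname{div}X)\,dk,\tag{IV.6}$$
where $w$ is a fixed vector field. Both $w$ and $\beta$ are in $L^2_{\rm loc}(\mathbb R^3)$, and they are integrable at infinity against $|k|$.

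**Lemma IV.4.** *In the sense of distributions on $\mathbb R^3\setminus\mathbb S$,*
$$\nabla\beta+w=(k-v)\,n.\tag{IV.7}$$
*Moreover, $n\in L^1_{\rm loc}(\mathbb R^3\setminus\{\pm\hat v\})$.*

*Proof.* For $X$ compactly supported off $\mathbb S$, (IV.2) reads
$$\int X\cdot(k-v)\,n\,dk=\langle\xi\cdot N(X)\rangle-\langle d\Gamma(T_X)\rangle.$$
Since $N(X_l)$ commutes with $K$, property (P2) gives
$$\langle\xi_l\psi,N(X_l)\psi\rangle=-\langle(H_P-E)\chi_l,N(X_l)\psi\rangle=-\langle\chi_l,d\Gamma([V,X_l])\psi\rangle.$$
So the right side equals $\mathcal W(X)$, which proves (IV.7).

Now let $\tau=v-(v\cdot\hat k)\hat k$ and $X=F(|k|)\tau$, where $0\le F\le1$ is supported in $(\frac12,1)$ or in $(1,2)$. Then
$$X\cdot(k-v)=-F|\tau|^2,\qquad\operatorname{div}X=F\operatorname{div}\tau.$$
No derivative of $F$ appears, so $\mathcal W(X)$ is bounded uniformly in $F$. Since $n$ has a fixed sign on each side of $\mathbb S$, we get $\int_{1/2<|k|<2}|\tau|^2|n|<\infty$. Away from $\mathbb S$, use $\int|\varepsilon n|=\langle H_f\rangle<\infty$. ∎

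Away from the poles, $\beta$ is therefore of class $W^{1,1}$ up to $\mathbb S$ from either side. It has outer and inner traces $\beta_\pm$, and $\beta(r\,\cdot)\to\beta_\pm$ in $L^1_{\rm loc}(\mathbb S\setminus\{\pm\hat v\})$ as $r\to1^\pm$; see [4].

**Lemma IV.5 (No radiation).** *We have $\beta_+=\beta_-$ almost everywhere. Consequently, (IV.7) holds on $\mathbb R^3\setminus\{\pm\hat v\}$.*

*Proof. Step 1: the emission amplitude.* Let $|k|>1>|k'|$ and $q=k'-k\in\mathcal S-P$. Put
$$\Delta=E(P+q)-E+\varepsilon(k)-\varepsilon(k'),\qquad\Gamma=\langle\psi_{P+q},c_{k'}c_k\psi\rangle.$$
The two eigenvalue equations and (III.3) give, almost everywhere,
$$\Delta\,\Gamma=\langle\psi_{P+q},[W,c_{k'}c_k]\psi\rangle.$$
Insert (III.4), take real parts, and compare with (III.1). Both $\|\psi_{P+q}-\psi\|$ and $\|V(e_k-e_{k'})\|$ are $O(|q|)$, so
$$|\beta(k)-\beta(k')|\le|\Delta\,\Gamma|+C|q|\big(1+\|c_k\psi\|+\|c_{k'}\psi\|\big).\tag{IV.8}$$

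*Step 2: the resonant set.* Suppose that $|\beta_+-\beta_-|\ge\kappa>0$ on a compact set $G\subset\mathbb S\setminus\{\pm\hat v\}$ of positive area. For $\nu\in G$, the vectors $\nu$ and $\nu-v$ are linearly independent. Choose a continuous vector $z(\nu)$ with
$$z(\nu)\cdot(\nu-v)=0,\qquad z(\nu)\cdot\nu=-4.$$
For $0<\eta\ll\delta\ll1$, let $\Sigma$ be the set of pairs $(k,k')$ such that
$$\hat k\in G,\quad\delta<|k|-1<2\delta,\quad|q-\delta z(\hat k)|<\delta,\quad q\in\mathcal S-P,\quad|\Delta|<\eta.$$
On $\Sigma$ we have $\delta/2<1-|k'|<5\delta$ and $3\delta\le|q|\le C\delta$. We claim that
$$|\Sigma|\ge c\,\eta\delta^3,\qquad\text{and each slice at fixed $k$ or fixed $k'$ has measure at most }C\eta\delta^2.\tag{IV.9}$$

By (P1), the function $r(q)=E(P+q)-E-v\cdot q$ extends from $\mathcal S-P$ to the ball $|q|\le C\delta$ with Lipschitz constant $o(1)$ as $\delta\to0$. Then
$$\Delta=q\cdot(v-k)-\tfrac12q^2+r(q)=q\cdot(v-k')+\tfrac12q^2+r(q).$$
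At fixed $k$, this is bi-Lipschitz along lines parallel to $v-\hat k$. On each such line passing within $\delta/2$ of $\delta z(\hat k)$, it has a zero within $o(\delta)$ of the plane $q\cdot(v-\hat k)=0$. At fixed $k'$, it is bi-Lipschitz along lines parallel to $v-\hat k'$. This proves (IV.9) if the condition $q\in\mathcal S-P$ is omitted.

At fixed $q$, the admissible $k$ lie in a slab of thickness $2\eta/|q|$ and in a spherical shell of thickness $\delta$. Their measure is at most $C\eta$. Since $P$ is a density point, restoring the omitted condition removes only $\eta\,o(\delta^3)$ from the measure. This proves (IV.9).

*Step 3: the limit.* The slice bounds and the convergence to the traces show that the integrals over $\Sigma$ of
$$|\beta(k)-\beta_+(\hat k)|,\qquad|\beta(k')-\beta_-(\hat k')|,\qquad|\beta_-(\hat k')-\beta_-(\hat k)|$$
are $\eta\,o(\delta^3)$. For the third one, approximate $\beta_-$ in $L^1$ by continuous functions. By Lemma IV.4 and the Schwarz inequality, the last term in (IV.8) has integral $O(\eta\delta^{7/2})$. Therefore
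$$c\kappa\,\delta^3\le o(\delta^3)+\int_\Sigma|\Gamma|,$$
uniformly for small $\eta$.

At fixed $\delta$, the function $|\Gamma|\le\|c_{k'}c_k\psi\|$ is integrable over a compact set containing all the sets $\Sigma$. So the last integral tends to zero as $\eta\to0$. Taking $\delta$ small gives a contradiction. ∎

It remains to count the excitations near the poles.

**Lemma IV.6.** *If $|v|\ne1$, then $n\in L^1(\mathbb R^3)$ and $\int n=0$.*

*Proof.* We first show that
$$\int_{|k|=r}|\beta|\le C\quad\text{for almost every $r$ near }1.\tag{IV.10}$$
Use spherical coordinates $(\rho,\vartheta,\alpha)$ centered at $v$, with axis $\hat v$. By Lemma IV.5, off the poles,
$$(k-v)\times\nabla\beta=-(k-v)\times w.$$
Hence the restriction of $\beta$ to almost every sphere $|k-v|=\rho$ is in $H^1$. Its $H^1$ norm $m(\rho)$ is locally square integrable on $(0,\infty)$. Integrating along meridians and using the Schwarz inequality, we obtain
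$$\int_0^{2\pi}|\beta(\rho,\vartheta,\alpha)|\,d\alpha\le C\,m(\rho)\,(1+|\log\sin\vartheta|)^{1/2}.$$

On the sphere $|k|=r$, the area element is $r\rho|v|^{-1}d\rho\,d\alpha$. Here $\rho$ ranges between $\rho_\pm=\big|r\pm|v|\big|$, which are bounded away from zero. Heron's formula gives
$$4\rho^2v^2\sin^2\vartheta=(\rho_+^2-\rho^2)(\rho^2-\rho_-^2).$$
So $\int|\log\sin\vartheta|\,d\rho$ is bounded uniformly in $r$, and the Schwarz inequality in $\rho$ proves (IV.10).

Test (IV.7) with $X=F(|k|)(k+v)$. Take $0\le F\le1$ supported in a short interval on one side of $1$, with $\|F'\|_1\le2$. By (IV.6) and (IV.10),
$$\Big|\int F(|k|)(k^2-v^2)\,n\,dk\Big|\le C.$$
On this shell, $(k^2-v^2)n$ has a fixed sign and $|k^2-v^2|\ge c$. Letting $F$ increase to one on the interval shows that $n$ is integrable. Finally, $\int n=\langle Q\rangle=0$. ∎

## V. Friction and absence of mass shells

### V.1 Proof of Theorems II.1 and II.2

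For $p_0>0$, let $\mathcal P=\{p:\ p_0^2\le p^2\le2ME_1\}$. We will show that
$$\overline{\|1_{\mathcal P}(p)\psi_t\|^2}\le C(|\lambda|L)^{1/2}p_0^{-4}.\tag{V.1}$$
We may assume that $p_0^2/|\lambda|$ is large, since otherwise (V.1) is trivial.

*Step 1: resonant pairs.* For $|k|>1>|k'|$, now write $q=k-k'$ and
$$\omega=\frac{p\cdot q-q^2/2}{M},\qquad\Delta_p=\varepsilon(k)-\varepsilon(k')-\omega.$$
For $p\in\mathcal P$ and $s=1,2$, let $D_s(p)$ be the set of pairs satisfying
$$|q-\theta p|\le\frac{s\theta|p|}4,\qquad\varepsilon(k)\ge\frac\omega{3s},\qquad-\varepsilon(k')\ge\frac\omega{3s},\qquad|\Delta_p|\le s|\lambda|.$$
Fix $\theta>0$ small. On $D_2(p)$, the energy $\omega$ is comparable to $p^2$, and $\operatorname{Re}\hat V(q)/\hat V(0)\ge\frac12$. Also
$$\delta\le|\varepsilon(k)|,\ |\varepsilon(k')|\le E_2,\qquad\delta:=cp_0^2.\tag{V.2}$$

At fixed $q$, the map $k\mapsto(\varepsilon(k),\varepsilon(k'))$ carries Lebesgue measure to the constant density $2\pi/|q|$. Its range is determined by the triangle inequalities for $|k|,|k'|,|q|$. These hold for the energies specified in $D_1(p)$, because
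$$\omega\le(2E_1/M)^{1/2}|q|,\qquad 2E_1<M,$$
and because $\theta$ and $|\lambda|/\omega$ are small. The permitted energies fill an area at least $c|\lambda|p^2$, and the permitted $q$ fill a volume $c|p|^3$. Hence $|D_1(p)|\ge c|\lambda||p|^4$.

Choose $0\le\varphi_0(k,k',p)\le1$ equal to one on $D_1(p)$ and supported in $D_2(p)$, and Lipschitz in $(k,k')$ uniformly for $p\in\mathcal P$. Put $\varphi=1_{\mathcal P}(p)\,\varphi_0/\iint\varphi_0$. Then
$$\iint\varphi\,dk\,dk'=1_{\mathcal P}(p),\qquad\Phi^2:=\sup_p\iint\varphi^2\,dk\,dk'\le C|\lambda|^{-1}p_0^{-4}.\tag{V.3}$$

*Step 2: the pair amplitude.* Regard $\varphi$ as a function of the operator $p$, and define
$$b(t)=\iint\langle\varphi\psi_t,c_{k'}c_k\psi_t\rangle\,dk\,dk'.$$
This function is bounded in $t$. By (III.3), $c_{k'}c_kK=(K+\Delta_p)c_{k'}c_k$. Together with (III.4), this yields
$$\begin{aligned}i\dot b={}&\lambda\iint\hat V(q)\langle\psi_t,\varphi\psi_t\rangle+\iint\big\langle(\varphi\Delta_p+\lambda[W,\varphi])\psi_t,\;c_{k'}c_k\psi_t\big\rangle\\&-\lambda\iint\big\langle\varphi\psi_t,\;\big(a^*(Ve_{k'})c_k+a(Ve_k)c_{k'}\big)\psi_t\big\rangle.\end{aligned}\tag{V.4}$$
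The real part of the first term has a fixed sign, and its modulus is at least $c|\lambda|\,\|1_{\mathcal P}(p)\psi_t\|^2$.

*Step 3: the other terms.* Take $\delta_0=\lambda^2$ in Section IV.2. By (III.6), we may replace $c_{k'}c_k$ in (V.4) by $c_{k'}\tilde c_k$, and the single annihilation operators by $\tilde c_k$ and $\tilde c_{k'}$. The error is $o(1)$ as $R\to\infty$, uniformly in $t$.

For every vector $\phi$ we have $\iint\|\varphi\phi\|^2\le\Phi^2\|\phi\|^2$. The function $\varphi$ commutes with $H_f$, so (II.2) gives
$$\iint\|(\varphi\Delta_p+\lambda[W,\varphi])\psi_t\|^2\le C\lambda^2\Phi^2.$$
On the region (V.2),
$$\iint\|c_{k'}\tilde c_k\psi_t\|^2\le\delta^{-2}\int_{\delta_0\le|\varepsilon|\le E_2}|\varepsilon|\,\|H_f^{1/2}\tilde c_k\psi_t\|^2dk\le C\delta^{-2}(\mathcal E_R+\lambda^2).$$
For the last inequality, split according to $H_f\le E_1$ or $H_f>E_1$. The first part is at most $E_1\mathcal E_R$. For the second, use $j|\varepsilon|j\le C|\varepsilon|$ and Lemma IV.2. Similarly, $\int\|\tilde c_k\psi_t\|^2dk\le\delta^{-1}\mathcal E_R$ on this region.

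The last two terms in (V.4) are thus bounded by
$$C|\lambda|\,\Phi\,\delta^{-1}(\mathcal E_R+\lambda^2)^{1/2}+o(1).$$
Average (V.4) in time and let $R\to\infty$. Theorem IV.3 gives
$$\overline{\|1_{\mathcal P}(p)\psi_t\|^2}\le C\,\Phi\,\delta^{-1}|\lambda|L^{1/2}.$$
By (V.2) and (V.3), this is (V.1).

*Conclusion.* Lemma IV.2 bounds the contribution of $p^2>2ME_1$ to $\|p\psi_t\|^2$ by $C\lambda^2$. Therefore
$$\overline{\|p\psi_t\|^2}\le C\lambda^2+\int_0^\infty2p_0\min\{1,\,C(|\lambda|L)^{1/2}p_0^{-4}\}\,dp_0\le C(|\lambda|L)^{1/4}.$$
This proves Theorem II.1.

If $\psi$ is an eigenvector with eigenvalue $E\le E_+$, then Theorems II.1 and IV.3 imply
$$E=\frac{\langle p^2\rangle}{2M}+\langle H_f\rangle+\lambda\langle W\rangle\le C(|\lambda|L)^{1/4}.$$
This proves Theorem II.2. ∎

### V.2 Proof of Theorem II.3

Suppose that $v\ne0$ at a density point, and use the notation of Section IV.3. The function
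$$(k^2-v^2)\,n=2\varepsilon n+(1-v^2)\,n$$
is integrable, with integral $2\langle H_f\rangle$. This is immediate if $|v|=1$, and follows from Lemma IV.6 otherwise.

By Lemma IV.5, we may test (IV.7) with $k+v$, cut off at infinity and in balls of radius $r$ around the poles. The cutoff at infinity is removed by (III.2). The derivative of the cutoff at the poles contributes $O(r^{1/2})$, because $\beta\in L^2_{\rm loc}$. Hence
$$2\langle H_f\rangle=\mathcal W(k+v).\tag{V.5}$$

We compute the right side from (IV.5). For $X=k+v$ we have $T_X=-y\cdot\nabla V$ and $d\Gamma([V,X_l])=[W,P_{f,l}]$, as forms on $\mathcal D$. Now $P_f$ commutes with $K$, $P_f=P-Mv-M\xi$, and $\langle\xi\rangle=0$. So (P2) gives
$$\langle\chi_l,[W,P_{f,l}]\psi\rangle=\langle(H_P-E)\chi_l,P_{f,l}\psi\rangle=M\|\xi_l\psi\|^2.$$
Equation (V.5) becomes
$$2\langle H_f\rangle+M\|\xi\psi\|^2+\big\langle d\Gamma(-y\cdot\nabla V)\big\rangle=0.$$

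All three terms are non-negative, so each vanishes. From $\langle H_f\rangle=0$ it follows that $\psi$ is a multiple of $\Omega$. The gas has density $1/(6\pi^2)$, so the third term then equals $(2\pi^2)^{-1}\int V$. This is strictly positive, since $V$ decreases to zero along rays and $V\not\equiv0$. The contradiction shows that $v=0$.

The last assertion of the theorem follows from (P1). ∎

## VI. Appendix

### VI.1 Proof of Lemma IV.1

Let $\gamma_2=\gamma*\gamma$, and define
$$\mathfrak b=\int\gamma_2(t)\,\frac{\sin(t\mathfrak a/R)}{t/R}\,dt,\qquad A_R=\sum_i\mathfrak b_i.$$
The operator $\mathfrak b$ is a bounded, real, odd function of $\mathfrak a$, with derivative
$$\int\gamma_2(t)\cos(t\mathfrak a/R)\,dt=j^2.$$
Let $1_X$ be the indicator function of the flow-invariant set $\{X\ne0\}$. Then $\mathfrak b=1_X\mathfrak b1_X$. Since $\sum_i1_X(k_i)\le C_XH_f$, the operator $A_R$ is $H_f$-bounded.

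*The free part.* On each sector, Taylor's formula gives, for $|s|\le1$,
$$[K,u_{s,i}]=u_{s,i}\,(K\circ\Phi_{s,i}-K)=u_{s,i}\,(s\,h_i+s^2r_{s,i}),$$
where $|r_{s,i}|\le C_X(1+|p|)1_X(k_i)$. Hence $i[K,\mathfrak b_i]=j_i^2h_i$ up to an error of order $1/R$. In the same way, $[j_i,h_i]$ is of order $1/R$.

Each error is an average of bounded operators commuting with $1_X(k_i)$, multiplied on the right by functions bounded by $C_XR^{-1}(1+|p|)1_X(k_i)$. Their expectations therefore sum to at most
$$\frac{C_X}R\sum_i\|1_X(k_i)\psi\|\,\|(1+|p|)1_X(k_i)\psi\|\le\frac{C_X'}R\,\|(K+1)\psi\|^2.$$
This gives the first term in (IV.1).

*The interaction.* The operator $\mathfrak b$ commutes with $1_{|k|<1}$ and anticommutes with complex conjugation in momentum space. Therefore $[A_R,a^*(f)]=a^*(\mathfrak bf)$, for holes as well as for particles. It follows that $i[W,A_R]=d\Gamma(i[V,\mathfrak b])$ as forms on $\mathcal D$. From
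$$[V,u_s]=\int_0^su_{s-t}\,T_X\,u_t\,dt$$
and the fact that $T_X$ is trace class, we get $i[V,\mathfrak b]\to T_X$ in trace norm as $R\to\infty$. This proves (IV.1).

For an eigenvector, the left side of (IV.1) vanishes. Letting $R\to\infty$ gives (IV.2), by dominated convergence. ∎

### VI.2 Proof of Lemma IV.2

The first bound follows from (II.2) and the uniform lower bound on $H_P$.

Put $Y=1(K>E_1)\,1(H_P\le E_+)$. Then
$$Z:=KY-YH_P=-\lambda\,1(K>E_1)\,W\,1(H_P\le E_+)$$
has norm at most $C|\lambda|$. The spectra on its two sides are separated by $E_1-E_+$, so
$$Y=\int_0^\infty e^{-tK}Z\,e^{tH_P}dt,\qquad\|Y\|\le\frac{C|\lambda|}{E_1-E_+}.$$
Finally, $KY=YH_P+Z$, and $H_P$ is bounded on $\mathrm{Ran}\,1(H_P\le E_+)$. ∎

## References

[1] V. Bach, J. Fröhlich, I. M. Sigal and A. Soffer. Positive commutators and the spectrum of Pauli–Fierz Hamiltonian of atoms and molecules. *Comm. Math. Phys.* **207**, 557–587 (1999).

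[2] G. M. Bruun, A. Recati, C. J. Pethick, H. Smith and S. Stringari. Collisional properties of a polarized Fermi gas with resonant interactions. *Phys. Rev. Lett.* **100**, 240406 (2008).

[3] W. De Roeck, J. Fröhlich and A. Pizzo. Absence of embedded mass shells: Cerenkov radiation and quantum friction. arXiv:1001.0688 (2010).

[4] L. C. Evans and R. F. Gariepy. *Measure Theory and Fine Properties of Functions.* CRC Press, 1992.

[5] J. Fröhlich and A. Pizzo. On the absence of excited eigenstates of atoms in QED. *Comm. Math. Phys.* **286**, 803–836 (2009).

[6] P. Gravejat. A non-existence result for supersonic travelling waves in the Gross–Pitaevskii equation. *Comm. Math. Phys.* **243**, 93–103 (2003).

[7] M. Griesemer and U. Linden. Spectral theory of the Fermi polaron. arXiv:1805.07229 (2018).

[8] J. Hennebichler, R. Erlenstedt, E. Dobler, C. Baroni, R. Grimm, M. Caldara, G. Bruun and P. Massignan. The moving Fermi polaron. arXiv:2606.21567 (2026).

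[9] D. V. Hoang and P. Pickl. Effective polaron dynamics of an impurity particle interacting with a Fermi gas. arXiv:2406.08028 (2024).

[10] M. Jeblick, D. Mitrouskas, S. Petrat and P. Pickl. Free time evolution of a tracer particle coupled to a Fermi gas in the high-density limit. *Comm. Math. Phys.* **356**, 143–187 (2017).

[11] H. Kim and D. A. Huse. Superdiffusive nonequilibrium motion of an impurity in a Fermi sea. arXiv:1201.1055 (2012).

[12] O. Lychkovskiy. Perpetual motion of a mobile impurity in a one-dimensional quantum gas. *Phys. Rev. A* **89**, 033619 (2014).

[13] T. Moser and R. Seiringer. Stability of a fermionic $N+1$ particle system with point interactions. *Comm. Math. Phys.* **356**, 329–355 (2017).

[14] B. Simon. *Trace Ideals and Their Applications*, 2nd ed. American Mathematical Society, 2005.

[15] C. Trefzger and Y. Castin. Energy, decay rate, and effective masses for a moving polaron in a Fermi sea: explicit results in the weakly attractive limit. *EPL* **104**, 50005 (2013).
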